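\documentclass[12pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAprime}{Theorem A$^\prime$}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\title[Coordinate functionals by coin tossing]{Continuity of coordinate functionals\\ of filter bases by coin tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of de Rancourt, Kania, and Swaczyna that a basis of a Banach space with respect to an analytic filter has continuous coordinate functionals. Beyond the definition of an analytic set, the proof uses only the Bolzano--Weierstrass theorem and the coin-tossing measure. It needs no regularity theorem for analytic sets, no Baire category, and no automatic-continuity theorem.
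\end{abstract}

\maketitle

\section{Introduction}

A filter basis is what becomes of a Schauder basis when the partial sums are only required to converge along a filter. Let $X$ be a Banach space over $\K=\mathbb R$ or $\mathbb C$, and let $\FF$ be a proper filter on $\N=\{1,2,\ldots\}$ containing the cofinite sets. We write $x=\sum_{i,\FF}a_ie_i$ if
\[
\Big\{n\in\N\colon \Big\|x-\sum_{i=1}^n a_ie_i\Big\|\leq\frac1m\Big\}\in\FF\qquad\text{for every }m\in\N .
\]
A sequence $(e_i)_{i=1}^\infty$ in $X$ is an \emph{$\FF$-basis} if each $x\in X$ has exactly one such expansion. Its coefficients are denoted by $e_i^*(x)$, and uniqueness makes the \emph{coordinate functionals} $e_i^*$ linear.\smallskip

Kadets asked whether these functionals must be continuous, as they are for Schauder bases. The test case was the filter $\FF_{\rm st}$ of sets of density one (see \cite{CGK,GK}). The following answers are known.
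\begin{itemize}
\item Kochanek \cite{Kochanek} proved continuity for filters with few generators, including the countably generated ones. His result does not cover $\FF_{\rm st}$.
\item Kania and Swaczyna \cite{KS} proved it for projective filters, assuming a supercompact cardinal.
\item De Rancourt, Kania, and Swaczyna \cite{RKS} proved it in ZFC for analytic filters. They use the closure properties of analytic sets to show that $e_i^*$ pulls open sets back to analytic sets. Souslin's theorem, or the Baire property of analytic sets, then makes $e_i^*$ Baire-measurable, and the Banach--Pettis theorem makes it continuous.
\item The shortest form of that argument known to us is in Avil\'es, Rosendal, Taylor, and Tradacete \cite[Sections 2 and 3]{ARTT}. The map $x\mapsto(e_i^*(x))_i$ has an analytic graph, so it is Borel \cite[Theorem 14.12]{Kechris}, so it is continuous \cite[Theorem 9.10]{Kechris}. The work is done by the two quoted theorems, which rest on Lusin's separation theorem, the Baire property of Borel sets, and Pettis' theorem.
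\end{itemize}
The purpose of this note is to replace that whole chain by one direct estimate.\smallskip

We identify subsets of $\N$ with points of $\{0,1\}^\N$. A filter is \emph{analytic} if it is a continuous image of $\N^\N$. (Allowing any Polish space as the domain gives the same notion \cite[Theorem 7.9]{Kechris}.) The theorem to be proved is \cite[Theorem A]{RKS}.

\begin{thmA}
If $\FF$ is an analytic filter on $\N$, then every $\FF$-basis of a Banach space has continuous coordinate functionals.
\end{thmA}

The filter $\FF_{\rm st}$ is Borel and hence analytic, so this includes Kadets' test case. Section~\ref{S:closing} shows how to avoid even that observation.

\begin{corollary}
Every $\FF_{\rm st}$-basis of a Banach space has continuous coordinate functionals.
\end{corollary}

The idea is to attach random signs to a sequence of small vectors $y_j$. We show that $e_i^*(\sum_j\pm y_j)$ is bounded on a closed set of sign sequences of probability greater than $1/2$. For each $j$, such a set contains two sequences that differ only at the $j$th place, and subtracting bounds $e_i^*(y_j)$. We never have to prove that $e_i^*$ is measurable in any sense.\smallskip

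The devices involved are classical. Bounding one coordinate at a time while keeping the outer measure large comes from the proof of Choquet's capacitability theorem (see \cite[Section 30]{Kechris}), and overlapping a large set with its translate goes back to Steinhaus \cite{Steinhaus}. Measure theory was used for automatic continuity in Schwartz's Borel graph theorem \cite{Schwartz}, which relies on a lemma of Douady, and in Stroock's Gaussian proof of that theorem \cite{Stroock}. Bingham and Ostaszewski \cite{BO} used capacitability for a similar purpose. None of these results is invoked below. Our contribution is to apply the two devices directly to filter expansions, where they take only a few lines each.\smallskip

For completeness we also derive the conditional extension \cite[Theorem A$^\prime$]{RKS}. That result assumes the Baire property; measurability serves equally well.

\begin{thmAprime}
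Let $p\geq1$. Suppose that all $\mathbf\Delta^1_p$-subsets of $\{-1,1\}^\N$ have the Baire property, or that all of them are measurable for the coin-tossing measure. If $\FF$ is a $\mathbf\Sigma^1_p$-filter on $\N$, then every $\FF$-basis of a Banach space has continuous coordinate functionals.
\end{thmAprime}

\section{Proofs of Theorems A and A$^\prime$}

Let $\Omega=\{-1,1\}^\N$ carry the product topology and the fair coin-tossing measure $\mu$, with outer measure $\mu^*$. Recall that for arbitrary subsets $E_1\subseteq E_2\subseteq\cdots$ of $\Omega$,
\begin{equation}\label{E:outer}
\mu^*\Big(\bigcup_k E_k\Big)=\lim_k\mu^*(E_k).
\end{equation}
(Take Borel sets $B_k\supseteq E_k$ with $\mu(B_k)=\mu^*(E_k)$. The sets $\bigcap_{r\geq k}B_r$ have the same properties and increase with $k$.)

\begin{proof}[Proof of Theorem A]
Let $(e_i)$ be an $\FF$-basis of $X$, and let $y_j\in X$ satisfy $\|y_j\|\leq2^{-j}$ $(j\in\N)$. It suffices to show that $\sup_j|e_i^*(y_j)|<\infty$ for each $i$, because for a discontinuous $e_i^*$ we could arrange that $|e_i^*(y_j)|\geq j$. The uniformly convergent series
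\[
x(\omega)=\sum_{j=1}^\infty\omega_jy_j\qquad(\omega\in\Omega)
\]
defines a continuous map from $\Omega$ to $X$.

Since $\FF$ is analytic and $(\N^\N)^\N$ is homeomorphic to $\N^\N$, there is a continuous surjection $\alpha\mapsto(A_m(\alpha))_{m=1}^\infty$ from $\N^\N$ onto $\FF^\N$. For each $\omega$ we may therefore pick, in an arbitrary way, a code $\alpha(\omega)=(\alpha_i(\omega))_{i=1}^\infty\in\N^\N$ such that
\begin{equation}\label{E:code}
\Big\|x(\omega)-\sum_{i=1}^n e_i^*(x(\omega))e_i\Big\|\leq\frac1m\qquad\text{whenever }m\in\N\text{ and }n\in A_m(\alpha(\omega)).
\end{equation}

\emph{Step 1: a large closed set.} Put $\Omega_0=\Omega$. By \eqref{E:outer}, we can choose integers $N_1,N_2,\ldots$ one after another so that each of the sets
\[
\Omega_l=\big\{\omega\in\Omega_{l-1}\colon |e_l^*(x(\omega))|+\alpha_l(\omega)\leq N_l\big\}
\]
has outer measure greater than $2/3$. Their closures decrease, so $C=\bigcap_l\overline{\Omega_l}$ has $\mu(C)\geq2/3$.\smallskip

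\emph{Step 2: $|e_i^*(x(\omega))|\leq N_i$ for all $\omega\in C$ and $i\in\N$.} Given $\omega\in C$, choose $\omega^l\in\Omega_l$ with $\omega^l\to\omega$. For $l\geq i$, both $|e_i^*(x(\omega^l))|$ and $\alpha_i(\omega^l)$ are at most $N_i$. Hence, along a diagonal subsequence,
\[
\alpha(\omega^l)\to\beta\in\N^\N\qquad\text{and}\qquad e_i^*(x(\omega^l))\to a_i\quad(i\in\N),
\]
where $|a_i|\leq N_i$. Let $m\in\N$ and $n\in A_m(\beta)$. By continuity of $A_m$, we have $n\in A_m(\alpha(\omega^l))$ for all large $l$ in the subsequence. Passing to the limit in \eqref{E:code} gives
\[
\Big\|x(\omega)-\sum_{i=1}^n a_ie_i\Big\|\leq\frac1m .
\]
As every $A_m(\beta)$ belongs to $\FF$, this means that $x(\omega)=\sum_{i,\FF}a_ie_i$. By uniqueness of the expansion, $e_i^*(x(\omega))=a_i$.\smallskip

\emph{Step 3: changing one sign.} The map $\sigma_j\colon\Omega\to\Omega$ that reverses the $j$th sign preserves $\mu$. Since $\mu(C)>1/2$, there is $\omega\in C$ with $\sigma_j\omega\in C$. Now $x(\omega)-x(\sigma_j\omega)=\pm2y_j$, so Step~2 gives $|e_i^*(y_j)|\leq N_i$ for all $i$ and $j$.
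\end{proof}

In Theorem A$^\prime$ the hypothesis takes the place of Steps 1 and 2. To apply it we use the complexity computation of \cite{RKS}. It relies on the facts that the class $\mathbf\Sigma^1_p$ contains the Borel sets and is closed under countable intersections, continuous images, and continuous preimages \cite[Proposition 37.1]{Kechris}.

\begin{proof}[Proof of Theorem A$^\prime$]
Take $y_j$, $x(\omega)$, and $\sigma_j$ as above, and fix $i$. A pair $(\omega,a)\in\Omega\times\K^\N$ satisfies $x(\omega)=\sum_{k,\FF}a_ke_k$ if and only if for every $m$ there is $A\in\FF$ such that $\|x(\omega)-\sum_{k\leq n}a_ke_k\|\leq1/m$ for all $n\in A$. The last condition is closed in $(\omega,a,A)$, so these pairs form a $\mathbf\Sigma^1_p$-set $R$. The set
\[
D_N=\{\omega\in\Omega\colon|e_i^*(x(\omega))|\leq N\}
\]
and its complement are the projections of $R\cap\{|a_i|\leq N\}$ and $R\cap\{|a_i|>N\}$, respectively. Thus $D_N$ is $\mathbf\Delta^1_p$.

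The sets $D_N$ increase to $\Omega$. If they are measurable, one of them has measure greater than $1/2$. If they have the Baire property, one of them is comeagre in a non-empty cylinder, and $\sigma_j$ maps that cylinder homeomorphically onto itself for all large $j$. In either case some $D_N$ meets $\sigma_j[D_N]$ for all large $j$. As in Step~3, $|e_i^*(y_j)|\leq N$ for those $j$.
\end{proof}

\section{Closing remarks}\label{S:closing}

For the filter $\FF_{\rm st}$ the codes can be written down, so the Corollary does not need even the notion of an analytic set. For $m,r\in\N$, let $\gamma_{m,r}(\omega)$ be a positive integer such that, for every $k\geq\gamma_{m,r}(\omega)$, the inequality in \eqref{E:code} fails for at most $k/r$ integers $n\leq k$. Enumerate the functions $\gamma_{m,r}$ as $\alpha_1,\alpha_2,\ldots$ and run Step~1. In Step~2, each $\gamma_{m,r}(\omega^l)$ is eventually equal to some $\beta_{m,r}$ along the subsequence. If $\|x(\omega)-\sum_{i\leq n}a_ie_i\|>1/m$, then the inequality in \eqref{E:code} fails for $\omega^l$ and this $n$ once $l$ is large. So for $k\geq\beta_{m,r}$ there are at most $k/r$ such integers $n\leq k$. Hence $x(\omega)=\sum_{i,\FF_{\rm st}}a_ie_i$, and the rest of the proof is unchanged.\smallskip

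By \cite[Theorem B]{RKS}, any filter basis with continuous coordinate functionals is a basis with respect to some analytic filter. For a general filter, however, we have no codes whose limits are guaranteed to describe members of the filter, and Step~2 breaks down. The argument therefore leaves open the unrestricted form of Kadets' problem, recorded as \cite[Question 1]{RKS}.

\begin{question}
Is Theorem A true without any assumption on the complexity of $\FF$?
\end{question}

\end{document}
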